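\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mf}{\mathrm{mf}}
\newcommand{\vn}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
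\newtheorem{condition}[theorem]{Condition}

\begin{document}

\title{The Lagrangian form of the rate function for trajectories of empirical distributions: a necessary and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the trajectory of empirical distributions of independent copies of a Markov process whose generator is given on an algebra of test functions. We prove that its large deviation rate function is an initial entropy plus the integral of a Lagrangian if and only if the martingale problem has only one solution with the given initial law. The process need not be Feller or time-homogeneous. The algebra need not be a core, and it carries no topology.

From this we derive a large deviation principle in Lagrangian form for weakly interacting copies, whenever the interaction is controlled by the carr\'e du champ and changes the jump rates by a bounded factor.

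The results apply to well-posed jump diffusions with measurable and degenerate coefficients, and to non-explosive jump processes with unbounded rates.
\end{abstract}

\section{Introduction}

By a theorem of Dawson and G\"artner \cite{DG87}, the trajectory of empirical distributions of weakly interacting non-degenerate diffusions satisfies a large deviation principle (LDP) with a rate function of the type
\begin{equation}\label{eq:intro}
I_0(\nu(0))+\int_0^T\cL(\nu(t),\dot\nu(t))\,\dd t .
\end{equation}
The Lagrangian $\cL$ is the Legendre transform of the Hamiltonian $Hf=e^{-f}Ae^f$, where $A$ is the generator of one particle. Counterparts for jump processes can be found in \cite{DK95,Le95,DRW16}, and an approach via Hamilton--Jacobi equations in \cite{FK06}.

For independent particles the LDP itself follows from Sanov's theorem. The rate of $\nu$ is the least relative entropy of a path measure with marginals $\nu$, and the problem is to identify this number with \eqref{eq:intro}. The same problem arises in the construction of Nelson processes. It was studied for diffusions by Mikami \cite{Mi90}, Cattiaux and L\'eonard \cite{CL94,CL95} and Backhoff-Veraguas and Fontbona \cite{BF20}, and for a class of Markov processes with a carr\'e du champ in \cite{CL96}.

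The work closest to ours is that of Kraaij \cite{Kr18}, who asked for a derivation of \eqref{eq:intro} that does not depend on the type of process, for independent or weakly interacting copies. He gave one for independent copies of a time-homogeneous Feller process. It requires a core for the generator that is an algebra, is stable under smooth functions, and has a separable barrelled topology with a barrel on all multiples of which $H$ is bounded. He points out that having a core is more restrictive than well-posedness of the martingale problem, and that the method appears to break down for jump processes with unbounded rates.

\smallskip

These works give sufficient conditions. Our main result, Theorem \ref{thm:main}, gives the exact one: for a generator defined on an algebra, \emph{the rate function is \eqref{eq:intro} if and only if the martingale problem has a unique solution with the given initial law}. The coefficients only need to be measurable in time and space. Our second result, Theorem \ref{thm:mf}, addresses the interacting half of the question in \cite{Kr18}. It allows the same class of one-particle processes, with a mean-field interaction that is bounded in terms of the carr\'e du champ.

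The proofs in \cite{DG87,Kr18} approximate a Doob transform, which requires some regularity of the solution of the backward equation. We use approximate \emph{supersolutions} instead. These exist by the Hahn--Banach theorem, unless there is a solution of the forward equation with killing that is not dominated by the law of the process. Uniqueness excludes this. Obtaining smooth sub- or supersolutions by duality is an idea from optimal control, see Fleming and Vermes \cite{FV89}. For the interacting lower bound, we apply Theorem \ref{thm:main} to the $n$-particle process and the trajectory $t\mapsto\nu(t)^{\otimes n}$.

\smallskip

Section \ref{sec:results} contains the statements. In Section \ref{sec:operators} we collect properties of the Hamiltonian and the action. The two theorems are proved in Sections \ref{sec:main} and \ref{sec:mf}, and examples follow in Section \ref{sec:examples}. Section \ref{sec:appendix} is an appendix on the relation between the forward equation and the martingale problem.

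\section{Preliminaries and main results}\label{sec:results}

Fix $T>0$ and a compact metric space $E$. Locally compact spaces are treated by compactification in Section \ref{sec:examples}. We write $\cP(E)$ for the probability measures on $E$ with the weak topology, $D_E[0,T]$ for the Skorokhod space with coordinate process $X$, $\ip f\mu=\int f\dd\mu$, $\vn\cdot$ for the supremum norm and $H(\cdot\,|\,\cdot)$ for relative entropy.

Throughout, $D\subseteq C(E)$ is an algebra that contains the constants and separates points. It is dense by the Stone--Weierstrass theorem. We metrise $\cP(E)$ by $d(\pi,\rho)=\sum_j2^{-j}|\ip{e_j}{\pi-\rho}|$, where the $e_j\in D$ are dense in the unit ball of $C(E)$.

\begin{definition}
A \emph{pre-generator} is a family $A=\{A_t\}_{t\in[0,T]}$ of linear operators on $D$ such that $(t,x)\mapsto A_tf(x)$ is a bounded Borel function for each $f\in D$, $A_t1=0$, and
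\begin{equation}\label{eq:max}
A_tf(x)\ge0\qquad\text{whenever } f\ge0 \text{ and } f(x)=0 .
\end{equation}
Its carr\'e du champ and Hamiltonian are
\[
\Gamma_tf=A_t(f^2)-2fA_tf,\qquad H_tf=e^{-f}\sum_{k\ge0}\frac{A_t(f^k)}{k!}.
\]
\end{definition}

The series converges uniformly, and equals $A_te^f$ if $e^f\in D$, see Lemma \ref{lem:ext}. We often omit the index $t$. Note that $\Gamma f(x)=A((f-f(x))^2)(x)\ge0$.

\begin{condition}\label{cond:process}
$A$ is a pre-generator and $\PR\in\cP(D_E[0,T])$ is the law of a Markov process. It has a transition function $S(s,t;x,\dd y)$, Borel in $(s,t,x)$, such that
\begin{equation}\label{eq:dynkin}
S(s,t)f(x)=f(x)+\int_s^tS(s,r)A_rf(x)\,\dd r,\qquad f\in D,\ s\le t,\ x\in E .
\end{equation}
\end{condition}

Let $\mu(t)$ be the law of $X(t)$ under $\PR$. A measure $\bQ\in\cP(D_E[0,T])$ \emph{solves the martingale problem} if $f(X(t))-\int_0^tA_rf(X(r))\dd r$ is a $\bQ$-martingale for all $f\in D$. A measurable curve $\eta:[0,T]\to\cP(E)$ \emph{solves the forward equation} if
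\begin{equation}\label{eq:forward}
\ip f{\eta(t)}=\ip f{\eta(0)}+\int_0^t\ip{A_rf}{\eta(r)}\,\dd r,\qquad f\in D,\ t\le T .
\end{equation}
By \eqref{eq:dynkin}, $\PR$ and $\mu$ are solutions. Also $\bE[(f(X(t))-f(X(s)))^2]\le C_f|t-s|$ for $f\in D$, so $X$ has no fixed times of discontinuity. Hence, by Sanov's theorem and contraction \cite[Theorem 6.3]{Kr18}, the trajectories $L_n(t)=\frac1n\sum_{i\le n}\delta_{X^i(t)}$ of independent copies satisfy the LDP on $D_{\cP(E)}[0,T]$ with rate function
\begin{equation}\label{eq:I}
I(\nu)=\inf\left\{H(\bQ\,|\,\PR)\ \middle|\ \bQ\circ X(t)^{-1}=\nu(t)\text{ for all }t\le T\right\}.
\end{equation}

\begin{definition}
$\AC$ is the set of $\nu\in D_{\cP(E)}[0,T]$ for which $t\mapsto\ip f{\nu(t)}$ is absolutely continuous for all $f\in D$. The \emph{Lagrangian along} $\nu\in\AC$ is
\[
\cL_\nu(t)=\esssup_{f\in D}\left\{\frac{\dd}{\dd t}\ip f{\nu(t)}-\ip{H_tf}{\nu(t)}\right\}\in[0,\infty],
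\]
that is, the smallest measurable function that dominates each member of this family for almost every $t$. The \emph{action} is
\[
J(\nu)=\begin{cases}H(\nu(0)\,|\,\mu(0))+\int_0^T\cL_\nu(t)\,\dd t&\text{if }\nu\in\AC,\\ \infty&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:main}
Under Condition \ref{cond:process} we have $J\le I$, and the following are equivalent.
\begin{enumerate}[(a)]
\item $I=J$.
\item $\mu$ is the only solution of the forward equation that starts at $\mu(0)$.
\item $\PR$ is the only solution of the martingale problem with initial law $\mu(0)$.
\end{enumerate}
\end{theorem}

The new implication is that (b) gives (a). The equivalence of (b) and (c) is a superposition principle of a known type, see Section \ref{sec:appendix}.

The essential supremum lets us work without a topology on $D$. When a suitable topology is available, it is the usual Legendre transform.

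\begin{proposition}\label{prop:pointwise}
Suppose that $D$ has a separable locally convex topology for which $f\mapsto Hf$ is continuous in the supremum norm on $[0,T]\times E$. If $J(\nu)<\infty$, then for almost every $t$ the weak* derivative $\dot\nu(t)$ exists in the continuous dual $D'$, and
\[
\cL_\nu(t)=\sup_{f\in D}\left\{\ip f{\dot\nu(t)}-\ip{H_tf}{\nu(t)}\right\}.
\]
\end{proposition}

\begin{remark}\label{rem:horizon}
The identity $I=J$ passes to the time interval $\bR^+$ if it holds for every $T$, because both sides are the suprema of their finite horizon versions. For $I$, this follows by taking a weak limit in $L^1(\PR)$ of almost optimal densities, which are uniformly integrable if their entropies are bounded.
\end{remark}

We turn to interacting particles. For pre-generators $A,B$ and $K>0$, write $B\preceq KA$ if $KA-B$ is a pre-generator. This implies $\Gamma^B\le K\Gamma^A$. For jump diffusions, it says that the diffusion matrix and jump kernel of $B$ are at most $K$ times those of $A$.

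\begin{condition}\label{cond:mf}
For each $\rho\in\cP(E)$, $A^\rho$ is a pre-generator, and $(t,x,\rho)\mapsto A^\rho_tf(x)$ is Borel for $f\in D$. There are a constant $K$ and a bounded Borel function $\omega_t(x,\rho,\delta)\ge0$, non-decreasing in $\delta\ge0$, such that for all $f\in D$ and $\pi,\rho\in\cP(E)$:
\begin{enumerate}[(a)]
\item $A^\rho\preceq KA$, $A\preceq KA^\rho$ and $(A^\rho f-Af)^2\le K\,\Gamma f$;
\item $(A_t^\pi f-A_t^\rho f)^2(x)\le\omega_t(x,\rho,d(\pi,\rho))\,\Gamma_tf(x)$ for all $t,x$;
\item if $\rho\ll\mu(t)$, then $\lim_{\delta\downarrow0}\omega_t(x,\rho,\delta)=0$ for $\mu(t)$-almost every $x$.
\end{enumerate}
\end{condition}

For $x\in E^n$ put $\pi_x=\frac1n\sum_i\delta_{x_i}$. On the algebraic tensor product $D^{\otimes n}\subseteq C(E^n)$ we have the pre-generator
\[
A^{(n)}F(x)=\sum_{i=1}^n[A^{\pi_x}]_iF(x),
\]
where $[B]_i$ denotes $B$ acting on the $i$-th variable. For a trajectory $\nu$, let $\cL^\mf_\nu$ and $J^\mf(\nu)$ be defined as $\cL_\nu$ and $J(\nu)$, with $H_t$ replaced by the Hamiltonian $H_t^{\nu(t)}$ of $A_t^{\nu(t)}$.

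\begin{theorem}\label{thm:mf}
Let $(A,\PR)$ satisfy Condition \ref{cond:process} and the equivalent statements of Theorem \ref{thm:main}, and let Condition \ref{cond:mf} hold. For each $n$, let $\PR^{(n)}$ be the law of a process $(X^1,\dots,X^n)$ with initial law $\mu(0)^{\otimes n}$ such that $(A^{(n)},\PR^{(n)})$ satisfies Condition \ref{cond:process}. Then $L_n$ satisfies the LDP on $D_{\cP(E)}[0,T]$ under $\PR^{(n)}$, with good rate function $J^\mf$.
\end{theorem}

Uniqueness is assumed only for one non-interacting particle. In particular, it is not assumed for the McKean--Vlasov equation.

\section{A study of the Hamiltonian and the action}\label{sec:operators}

\subsection{Smooth functions of test functions}

Let $\cD$ be the algebra of functions $F(t,x)=\phi(t,f_1(x),\dots,f_k(x))$ with $k\ge1$, $f_i\in D$ and $\phi$ smooth. Let $\hat D$ consist of those that do not depend on $t$. We write $f=(f_1,\dots,f_k)$, and $\vn\phi_{C^2}$ for the $C^2$ norm on a compact box containing $[0,T]\times f(E)$, using the operator norm for the Hessian.

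\begin{lemma}\label{lem:ext}
Let $A$ be a pre-generator, let $F=\phi(t,f)\in\cD$, and let $\phi_j$ be polynomials with $\vn{\phi_j-\phi}_{C^2}\to0$. Then $A_t\phi_j(t,f)$ converges uniformly on $[0,T]\times E$, and the limit at time $t$ depends only on $F(t,\cdot)$. This extends $A$ to a pre-generator on $\hat D$.
\end{lemma}

\begin{proof}
Fix $t$ and drop it from the notation. For a polynomial $\psi$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
|\psi(f)-\psi(f(x))-\nabla\psi(f(x))\cdot(f-f(x))|\le\vn\psi_{C^2}|f-f(x)|^2 .
\end{equation}
By \eqref{eq:max}, $|A\psi(f)|\le\vn\psi_{C^2}\sum_i(|Af_i|+\Gamma f_i)$. This proves uniform convergence.

Suppose that $\phi(f)\ge0$ and $\phi(f(x))=0$. Put $\psi_j=\phi_j-\phi$ and
\[
g_j=\phi_j(f)-\psi_j(f(x))-\nabla\psi_j(f(x))\cdot(f-f(x))+\vn{\psi_j}_{C^2}|f-f(x)|^2\in D .
\]
Inequality \eqref{eq:taylor} also holds for $\psi_j$, so $g_j\ge\phi(f)\ge0$ and $g_j(x)=0$. Hence $\lim_jA\phi_j(f)(x)=\lim_jAg_j(x)\ge0$. This is \eqref{eq:max} for the extension. Applying it to $\pm\phi$ when $\phi(f)=0$ shows that the extension is well defined.
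\end{proof}

From now on $Hf=e^{-f}Ae^f$ for $f\in\hat D$, and $G=\partial_t+A_t$ on $\cD$. By \eqref{eq:max},
\begin{equation}\label{eq:convex}
A\Phi(f)\ge\nabla\Phi(f)\cdot Af\qquad\text{for smooth convex }\Phi\text{ and }f\in\hat D^k .
\end{equation}
In particular $Hf\ge Af$. The martingale problem extends to $\hat D$ by uniform convergence. For $F\in\cD$ and any solution $\eta$ of \eqref{eq:forward} we have
\begin{align}
\ip{F(t)}{\eta(t)}&=\ip{F(s)}{\eta(s)}+\int_s^t\ip{GF(r)}{\eta(r)}\,\dd r,\label{eq:forward2}\\
S(s,t)F(t)&=F(s)+\int_s^tS(s,r)GF(r)\,\dd r .\label{eq:dynkin2}
\end{align}
These follow from the product rule for $F=t^jf$ with $f\in D$, and in general from linearity and Lemma \ref{lem:ext}.

\subsection{Variational expressions for the action}

\begin{lemma}\label{lem:young}
Let $\nu\in\AC$.
\begin{enumerate}[(a)]
\item If $V\subseteq D$ is a finite-dimensional subspace, then outside one null set of times, $\frac{\dd}{\dd t}\ip f{\nu(t)}\le\ip{H_tf}{\nu(t)}+\cL_\nu(t)$ for all $f\in V$.
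\item For $F\in\cD$ and $s\le t$,
\[
\ip{F(t)}{\nu(t)}-\ip{F(s)}{\nu(s)}-\int_s^t\ip{\partial_rF+H_rF}{\nu(r)}\,\dd r\le\int_s^t\cL_\nu(r)\,\dd r .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Outside a null set, (a) holds for all rational combinations of a basis of $V$. Both sides are continuous on $V$, by the bound in the proof of Lemma \ref{lem:ext}. If $F=\phi(t,f)$ with $\phi$ a polynomial, then all $F(r)$ lie in one finite-dimensional subspace of $D$, and (b) follows by integrating (a). If $\phi_j\to\phi$ in $C^2$, then $e^{\phi_j}\to e^\phi$ in $C^2$, so the Hamiltonians converge uniformly. This gives (b) in general.
\end{proof}

Let $\xi$ denote a choice of a function $g\in C(E)$, times $0=t_0<\dots<t_k=T$ and functions $f_1,\dots,f_k\in D$. For $\nu\in D_{\cP(E)}[0,T]$ put
\begin{multline*}
\Lambda_\xi(\nu)=\ip g{\nu(0)}-\log\ip{e^g}{\mu(0)}\\
+\sum_{i=1}^k\Big[\ip{f_i}{\nu(t_i)-\nu(t_{i-1})}-\int_{t_{i-1}}^{t_i}\ip{H_rf_i}{\nu(r)}\,\dd r\Big].
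\end{multline*}

\begin{lemma}\label{lem:sup}
For every pre-generator, $J=\sup_\xi\Lambda_\xi$. Under Condition \ref{cond:process}, $J\le I$.
\end{lemma}

\begin{proof}
The supremum over $g$ gives $H(\nu(0)\,|\,\mu(0))$ by the Donsker--Varadhan formula. Let $M\ge0$ be the supremum of the sum. Clearly $M\le\int_0^T\cL_\nu$ if $\nu\in\AC$.

Conversely, suppose that $M<\infty$. Take $f\in D$, $\lambda>0$ and disjoint intervals $(a_i,b_i)$ of total length $\delta$. Using $\pm\lambda f$ on these intervals and $0$ elsewhere gives
\[
\sum_i|\ip f{\nu(b_i)-\nu(a_i)}|\le\lambda^{-1}\Big(M+\delta\max_\pm\vn{H(\pm\lambda f)}\Big).
\]
Choosing first $\lambda$ large and then $\delta$ small shows that $\nu\in\AC$.

Now take $f_1=0,f_2,\dots,f_m\in D$ and put $y_j(t)=\frac{\dd}{\dd t}\ip{f_j}{\nu(t)}-\ip{H_tf_j}{\nu(t)}$. For every partition, $\sum_i\max_j\int_{t_{i-1}}^{t_i}y_j\le M$. The dyadic averages of $y_j$ converge to $y_j$ in $L^1$, so $\int_0^T\max_jy_j\le M$. An essential supremum is the increasing limit of a sequence of such maxima. Thus $\int_0^T\cL_\nu\le M$.

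Under Condition \ref{cond:process}, $\exp\{f(X(t))-\int_0^tH_rf(X(r))\dd r\}$ is a martingale, by the martingale problem for $e^f$ and integration by parts. Successive conditioning gives
\begin{equation}\label{eq:meanone}
\bE\left[\exp\Lambda_\xi(\delta_{X(\cdot)})\right]=1 .
\end{equation}
If $\bQ$ has marginals $\nu$, the entropy inequality yields $\Lambda_\xi(\nu)=\bE_\bQ[\Lambda_\xi(\delta_{X(\cdot)})]\le H(\bQ\,|\,\PR)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
Let $\{f_j\}$ be dense in $D$, and let $t$ be a Lebesgue point of $\cL_\nu$ at which all $\ip{f_j}{\nu(\cdot)}$ are differentiable. On the neighbourhood $\{f:\vn{H(\pm f)}\le1\}$ of $0$ we have, for small $h\ne0$,
\[
\left|h^{-1}\ip f{\nu(t+h)-\nu(t)}\right|\le1+h^{-1}\int_t^{t+h}\cL_\nu(r)\,\dd r\le2+\cL_\nu(t).
\]
The difference quotients are therefore equicontinuous. They converge on a dense set, hence everywhere, to some $\dot\nu(t)\in D'$. By continuity, the supremum in the statement may be restricted to the $f_j$. It is therefore measurable and at most $\cL_\nu$ almost everywhere. It also dominates each member of the family that defines $\cL_\nu$.
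\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In Sections \ref{sec:super} and \ref{sec:twotimes} we assume Condition \ref{cond:process} and statement (b) of Theorem \ref{thm:main}, and we fix $0\le s<t\le T$.

\subsection{Approximate supersolutions}\label{sec:super}

The first lemma concerns solutions of the forward equation from which mass is removed according to a measure $\kappa$.

\begin{lemma}\label{lem:killed}
Let $\kappa$ and $\beta$ be finite non-negative measures on $[s,t]\times E$ and $E$, and let $\zeta(r)$ be a measurable curve of non-negative measures of bounded mass. Suppose that
\begin{equation}\label{eq:killed}
\ip v\kappa+\ip{v(t)}\beta=\ip{v(s)}{\mu(s)}+\int_s^t\ip{Gv(r)}{\zeta(r)}\,\dd r,\qquad v\in\cD .
\end{equation}
Then $\beta\le\mu(t)$.
\end{lemma}

\begin{proof}
We restart the removed mass. Put
\[
\sigma(r)=\int_{[s,r]\times E}S(q,r;x,\cdot)\,\kappa(\dd q,\dd x),\qquad\eta(r)=\zeta(r)+\sigma(r),\qquad\beta'=\beta+\sigma(t).
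\]
By \eqref{eq:dynkin2} and Fubini's theorem, $\ip{v(t)}{\sigma(t)}=\ip v\kappa+\int_s^t\ip{Gv}{\sigma(r)}\dd r$. With \eqref{eq:killed}, this gives
\begin{equation}\label{eq:restarted}
\ip{v(t)}{\beta'}=\ip{v(s)}{\mu(s)}+\int_s^t\ip{Gv(r)}{\eta(r)}\,\dd r .
\end{equation}
For $f\in D$ let $y_r(f)=\ip f{\mu(s)}+\int_s^r\ip{A_qf}{\eta(q)}\dd q$. Take $v=\theta(r)f(x)$ in \eqref{eq:restarted} and integrate by parts:
\[
\theta(t)\big(\ip f{\beta'}-y_t(f)\big)=\int_s^t\theta'(r)\big(\ip f{\eta(r)}-y_r(f)\big)\dd r .
\]
As $\theta$ is an arbitrary smooth function, $y_t(f)=\ip f{\beta'}$, and $y_r(f)=\ip f{\eta(r)}$ for almost every $r$.

By continuity in $r$, every $y_r$ is a positive linear functional on $D$ with $y_r(1)=1$. It is thus given by a probability measure $\tilde\eta(r)$. Testing with a countable dense subset of $D$ shows that $\tilde\eta(r)=\eta(r)$ for almost every $r$. So $\tilde\eta$ solves the forward equation on $[s,t]$, with $\tilde\eta(s)=\mu(s)$ and $\tilde\eta(t)=\beta'$. Extend it by $\mu(r)$ for $r<s$ and by $\tilde\eta(t)S(t,r)$ for $r>t$. Uniqueness gives $\mu(t)=\beta'\ge\beta$.
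\end{proof}

The next proposition replaces the assumption that $D$ is a core. The point is that the curve $\nu$ in (b) is arbitrary.

\begin{proposition}\label{prop:super}
Let $\varphi\in C(E)$ and let $\nu:[s,t]\to\cP(E)$ be measurable. There are $u_k\in\cD$ such that
\begin{enumerate}[(a)]
\item $\min\varphi\le u_k\le\max\varphi+1$ on $[s,t]\times E$, and $u_k(t)\ge\varphi$;
\item $\int_s^t\ip{(Gu_k)^+}{\nu(r)}\dd r\to0$ and $\int_s^t\ip{|Gu_k|}{\mu(r)}\dd r\to0$;
\item $u_k(t)\to\varphi$ in $L^1(\mu(t))$ and $u_k(s)\to S(s,t)\varphi$ in $L^1(\mu(s))$.
\end{enumerate}
\end{proposition}

\begin{proof}
After subtracting a constant, we may assume that $\min\varphi=0$. Let $m$ be the measure $(\nu(r)+\mu(r))(\dd x)\,\dd r$ on $[s,t]\times E$.

\smallskip

\textit{Step 1}. On $C([s,t]\times E)\times C(E)\times L^1(m)$ define
\[
p(a,b,c)=\inf\Big\{\ip{v(s)}{\mu(s)}+2\int(Gv+c)^+\dd m\ \Big|\ v\in\cD,\ v\ge a,\ v(t)\ge b\Big\}.
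\]
Large constants $v$ are admissible and $p(a,b,c)\ge\min a$, so $p$ is finite. It is subadditive and positively homogeneous. By the Hahn--Banach theorem there is a linear functional $\lambda\le p$ with $\lambda(0,\varphi,0)=p(0,\varphi,0)$.

The choice $v=0$ shows that $\lambda(a,b,c)\le2\int c^+\dd m$ whenever $a,b\le0$. Hence $\lambda$ is positive, and its last component is bounded on $L^1(m)$. Thus
\[
\lambda(a,b,c)=\ip a\kappa+\ip b\beta+\int cw\,\dd m
\]
for finite non-negative measures $\kappa,\beta$ and a Borel function $0\le w\le2$.

For $v\in\cD$, the function $v$ is itself admissible for $(v,v(t),-Gv)$. So $\lambda(v,v(t),-Gv)\le\ip{v(s)}{\mu(s)}$, and replacing $v$ by $-v$ gives equality. This is \eqref{eq:killed} with $\zeta(r)=w(r,\cdot)(\nu(r)+\mu(r))$. By Lemma \ref{lem:killed},
\[
p(0,\varphi,0)=\ip\varphi\beta\le\ip\varphi{\mu(t)} .
\]

\textit{Step 2}. By Step 1 there are $v_k\in\cD$ with $v_k\ge0$ on $[s,t]\times E$, $v_k(t)\ge\varphi$ and
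\[
\ip{v_k(s)}{\mu(s)}+2\int(Gv_k)^+\dd m\le\ip\varphi{\mu(t)}+\tfrac1k .
\]
On the other hand, \eqref{eq:forward2} for $\mu$ gives $\ip\varphi{\mu(t)}\le\ip{v_k(s)}{\mu(s)}+\int(Gv_k)^+\dd m$. Therefore $\int(Gv_k)^+\dd m\le1/k$.

Let $\psi$ be smooth, concave and non-decreasing, with $\psi(y)=y$ for $y\le\max\varphi$ and $\psi\le\max\varphi+1$. Then $u_k=\psi(v_k)$ satisfies (a) and $u_k\le v_k$. By \eqref{eq:convex}, $Gu_k\le\psi'(v_k)Gv_k\le(Gv_k)^+$, so $\int(Gu_k)^+\dd m\le1/k$. Using \eqref{eq:forward2} once more,
\begin{multline*}
\ip{u_k(t)-\varphi}{\mu(t)}+\int_s^t\ip{(Gu_k)^-}{\mu(r)}\,\dd r\\
=\ip{u_k(s)}{\mu(s)}-\ip\varphi{\mu(t)}+\int_s^t\ip{(Gu_k)^+}{\mu(r)}\,\dd r\le\tfrac2k .
\end{multline*}
Both integrands on the left are non-negative. This proves (b) and the first half of (c). The second half follows from \eqref{eq:dynkin2} and $\mu(s)S(s,r)=\mu(r)$.
\end{proof}

\subsection{The inequality for two times}\label{sec:twotimes}

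The following duality is standard, compare \cite{DG87}. We include the argument because $S(s,t)$ need not be Feller.

\begin{lemma}\label{lem:duality}
For $\alpha,\beta\in\cP(E)$, the minimum of $H(\pi\,|\,\alpha\otimes S(s,t))$ over all $\pi\in\cP(E^2)$ with marginals $\alpha$ and $\beta$ equals
\[
\sup_{h\in C(E)}\left\{\ip h\beta-\ip{\log S(s,t)e^h}\alpha\right\}.
\]
\end{lemma}

\begin{proof}
Relative entropy is convex and lower semi-continuous, and $\cP(E^2)$ is compact. So the minimum is attained, and it is a convex lower semi-continuous function of $\beta$. Its Legendre transform at $h$ is the supremum over kernels $Q$ of $\int[Qh(x)-H(Q(x,\cdot)\,|\,S(s,t;x,\cdot))]\,\alpha(\dd x)$. By the Gibbs variational principle this equals $\ip{\log S(s,t)e^h}\alpha$. Now apply the Fenchel--Moreau theorem.
\end{proof}

\begin{proposition}\label{prop:twotimes}
Let $\nu\in\AC$ with $\nu(s)\ll\mu(s)$. Then there is a coupling $\pi$ of $\nu(s)$ and $\nu(t)$ with
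\[
H(\pi\,|\,\nu(s)\otimes S(s,t))\le\int_s^t\cL_\nu(r)\,\dd r .
\]
\end{proposition}

\begin{proof}
Let $h\in C(E)$ and take $u_k$ from Proposition \ref{prop:super} for $\varphi=e^h$. As $u_k\ge e^{\min h}$ on $[s,t]\times E$, there is an $F\in\cD$ that equals $\log u_k$ on this set. There $\partial_rF+HF=Gu_k/u_k$, and $F(t)\ge h$. Lemma \ref{lem:young} (b) gives
\[
\ip h{\nu(t)}-\ip{\log u_k(s)}{\nu(s)}-e^{-\min h}\int_s^t\ip{(Gu_k)^+}{\nu(r)}\,\dd r\le\int_s^t\cL_\nu(r)\,\dd r .
\]
The third term tends to $0$. The functions $\log u_k(s)$ are uniformly bounded and converge to $\log S(s,t)e^h$ in $\mu(s)$-measure, hence in $\nu(s)$-measure. Let $k\to\infty$ and apply Lemma \ref{lem:duality}.
\end{proof}

\subsection{Identification of the rate function}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:sup} gives $J\le I$, and (b) is equivalent to (c) by Corollary \ref{cor:equivalence}.

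Assume (a), and let $\eta$ solve the forward equation with $\eta(0)=\mu(0)$. Since $Hf\ge Af$, we have $J(\eta)=0$. Thus $H(\eta(t)\,|\,\mu(t))\le I(\eta)=0$ for all $t$, which is (b).

Assume (b), and let $J(\nu)<\infty$. Then $\nu(0)\ll\mu(0)$. Proposition \ref{prop:twotimes} with $s=0$ gives $\nu(t)\ll\nu(0)S(0,t)\ll\mu(t)$ for every $t$. The proposition therefore applies on every interval.

Fix $k$ and let $t_i=i2^{-k}T$. Let $\pi_i$ be the coupling for $[t_{i-1},t_i]$, and let $\varrho_i$ be its density with respect to $\nu(t_{i-1})\otimes S(t_{i-1},t_i)$. Define $\bQ_k$ by
\[
\frac{\dd\bQ_k}{\dd\PR}=\frac{\dd\nu(0)}{\dd\mu(0)}(X(0))\prod_{i=1}^{2^k}\varrho_i(X(t_{i-1}),X(t_i)).
\]
By the Markov property and induction on $i$, $\bQ_k$ is a probability measure under which $(X(t_{i-1}),X(t_i))$ has law $\pi_i$. Hence
\[
H(\bQ_k\,|\,\PR)=H(\nu(0)\,|\,\mu(0))+\sum_i\ip{\log\varrho_i}{\pi_i}\le J(\nu).
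\]
The densities are thus uniformly integrable, and a subsequence converges weakly in $L^1(\PR)$. The limit $\bQ$ satisfies $H(\bQ\,|\,\PR)\le J(\nu)$. It has marginal $\nu(t)$ at all times $i2^{-k}T$, and so at all times by right-continuity. We conclude that $I(\nu)\le J(\nu)$.
\end{proof}

\section{Proof of Theorem \ref{thm:mf}}\label{sec:mf}

By Lemma \ref{lem:ext}, the relation $\preceq$ and the inequalities in Condition \ref{cond:mf} extend from $D$ to $\hat D$. By the same lemma, the Hamiltonian of $A^{(n)}$ is $H^{(n)}F(x)=\sum_i[H^{\pi_x}]_iF(x)$.

\subsection{Comparison of Hamiltonians}

\begin{lemma}\label{lem:compare}
For $p>1$ and $K>0$ there is a constant $C$ with the following property. Let $B'\preceq KB$ be pre-generators. Suppose that at some point $(t,x)$ we have $(B'f-Bf)^2\le\omega\,\Gamma^Bf$ for a number $\omega\ge0$ and all $f\in\hat D$. Then, at this point,
\[
H^{B'}f\le p^{-1}H^B(pf)+C\omega,\qquad f\in\hat D .
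\]
\end{lemma}

\begin{proof}
Let $\Theta(y)=p^{-1}(e^{py}-1)-(e^y-1)$. This function vanishes at $0$ and is positive elsewhere. Moreover $\Theta''(0)>0$, $\Theta(-\infty)>0$, and $e^{-y}\Theta(y)\to\infty$ as $y\to\infty$. Cutting off $e^y-1$ smoothly at a large positive value of $y$, we can therefore write $e^y-1=\chi(y)+r(y)$ with $\chi,r$ smooth and
\[
0\le r\le\Theta/(2K),\qquad\chi^2\le2C\Theta
\]
for some $C=C(p,K)$.

Put $g=f-f(x)$ and evaluate all functions at $x$. Then $\delta:=B\Theta(g)=p^{-1}H^B(pf)-H^Bf$. The functions $\Theta(g)$, $r(g)$ and $\chi(g)$ vanish at $x$, so \eqref{eq:max} gives
\begin{align*}
(B'-B)r(g)&\le KBr(g)\le\delta/2,\\
(B'-B)\chi(g)&\le\big(\omega B(\chi(g)^2)\big)^{1/2}\le(2C\omega\delta)^{1/2}\le\delta/2+C\omega .
\end{align*}
The left-hand sides add up to $H^{B'}f-H^Bf$.
\end{proof}

\subsection{Uniqueness for the particle system}

\begin{lemma}\label{lem:stable}
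Let $(A,\PR)$ satisfy Condition \ref{cond:process} and Theorem \ref{thm:main} (b). Let $B\preceq KA$ be a pre-generator with $(Bf-Af)^2\le K\Gamma f$ for $f\in D$. Then the forward equation for $B$ has at most one solution that starts at $\mu(0)$.
\end{lemma}

\begin{proof}
\textit{Step 1}. Let $\eta$ be a solution, let $t>0$, and let $\varphi\in C(E)$ be strictly positive. Take $u_k$ from Proposition \ref{prop:super} for $\varphi^2$, $s=0$ and $\nu=\eta$. Lemma \ref{lem:compare} with $p=2$ and $f=\frac12\log u_k$ gives a constant $c=c(K)\geq 0$ such that
\[
(\partial_r+B)\big(e^{-cr}\sqrt{u_k}\big)\le\frac{(Gu_k)^+}{2\min\varphi}\qquad\text{on }[0,t]\times E .
\]
Integrating against $\eta$ by means of \eqref{eq:forward2} for $B$, we find
\[
e^{-ct}\ip\varphi{\eta(t)}\le\limsup_k\ip{\sqrt{u_k(0)}}{\mu(0)}\le\ip{\varphi^2}{\mu(t)}^{1/2}.
\]
Thus $\eta(t)$ has a density with respect to $\mu(t)$, of norm at most $e^{ct}$ in $L^2(\mu(t))$.

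\smallskip

\textit{Step 2}. Suppose that $w_k\in\cD$ are uniformly bounded on $[0,t]\times E$, that $\int_0^t\ip{|Gw_k|}{\mu(r)}\dd r\to0$, and that $w_k(t)\to\varphi$ in $L^1(\mu(t))$. Since $G(w_k^2)=2w_kGw_k+\Gamma w_k$, equation \eqref{eq:forward2} yields
\begin{equation}\label{eq:energy}
\limsup_k\int_0^t\ip{\Gamma w_k}{\mu(r)}\,\dd r\le\ip{\varphi^2}{\mu(t)} .
\end{equation}

\textit{Step 3}. Let $\eta,\eta'$ be two solutions, and let $z(r)$ be the $L^2(\mu(r))$ norm of the density of $\eta(r)-\eta'(r)$. It is bounded by Step 1. For $\varphi\in C(E)$, take $u_k$ and $u_k'$ from Proposition \ref{prop:super} for $\varphi$ and $-\varphi$, with $s=0$ and $\nu=\frac12(\eta+\eta')$. Writing $R=B-A$, we have
\begin{align*}
\ip\varphi{\eta(t)}&\le\ip\varphi{\mu(t)}+\int_0^t\ip{Ru_k}{\eta(r)}\,\dd r+o(1),\\
-\ip\varphi{\eta'(t)}&\le-\ip\varphi{\mu(t)}+\int_0^t\ip{Ru'_k}{\eta'(r)}\,\dd r+o(1).
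\end{align*}
The two integrals add up to
\[
\int_0^t\ip{Ru_k}{\eta(r)-\eta'(r)}\,\dd r+\int_0^t\ip{R(u_k+u_k')}{\eta'(r)}\,\dd r .
\]
Apply the Cauchy--Schwarz inequality in $L^2(\mu(r)\dd r)$ to both terms, and use $(Rw)^2\le K\Gamma w$. By \eqref{eq:energy} for $w_k=u_k+u_k'$ and Step 1, the second term tends to $0$. By \eqref{eq:energy} for $w_k=u_k$, we obtain
\[
\ip\varphi{\eta(t)-\eta'(t)}\le\Big(K\ip{\varphi^2}{\mu(t)}\int_0^tz(r)^2\dd r\Big)^{1/2}.
\]
Hence $z(t)^2\le K\int_0^tz(r)^2\dd r$, and $z=0$ by Gronwall's lemma.
\end{proof}

\begin{proposition}\label{prop:nunique}
In the setting of Theorem \ref{thm:mf}, each pair $(A^{(n)},\PR^{(n)})$ satisfies the equivalent statements of Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}
The pre-generator $\bar A=\sum_i[A]_i$ and the law of $n$ independent copies of $X$ satisfy Condition \ref{cond:process}. Let $\eta$ solve the forward equation for $\bar A$ with $\eta(0)=\mu(0)^{\otimes n}$. Its one-particle marginals solve \eqref{eq:forward}, so they equal $\mu$.

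For $\varphi^1,\dots,\varphi^n\in C(E)$ take $u^i_k$ from Proposition \ref{prop:super} with $s=0$, and put $U_k=\bigotimes_iu_k^i$. The factors are uniformly bounded. Hence $(\partial_r+\bar A)U_k\to0$ in $L^1(\eta(r)\dd r)$ and $U_k(t)\to\bigotimes_i\varphi^i$ in $L^1(\eta(t))$. By \eqref{eq:forward2},
\[
\ip{\textstyle\bigotimes_i\varphi^i}{\eta(t)}=\lim_k\prod_i\ip{u_k^i(0)}{\mu(0)}=\prod_i\ip{\varphi^i}{\mu(t)} .
\]
So uniqueness holds for $\bar A$. The carr\'e du champ of $\bar A$ is $\bar\Gamma=\sum_i[\Gamma]_i$. By Condition \ref{cond:mf} (a), $A^{(n)}\preceq K\bar A$ and $(A^{(n)}F-\bar AF)^2\le nK\bar\Gamma F$. Now apply Lemma \ref{lem:stable} on $E^n$, with constant $nK$.
\end{proof}

\subsection{The large deviation bounds}

As in \cite{DG87}, we prove local bounds by freezing the measure in the generator. Let $\Lambda^\mf_\xi(\gamma)$ be defined as $\Lambda_\xi(\gamma)$, with $H_r$ replaced by $H_r^{\gamma(r)}$. By Lemma \ref{lem:sup}, $J^\mf=\sup_\xi\Lambda_\xi^\mf$. Equation \eqref{eq:meanone} on $E^n$, for test functions of the form $\sum_if(x_i)$, reads
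\begin{equation}\label{eq:meanonen}
\bE^{(n)}\left[\exp n\Lambda^\mf_\xi(L_n)\right]=1 .
\end{equation}
Let $\xi/2$ be obtained by halving all functions in $\xi$. Lemma \ref{lem:compare} gives $H^\rho(f/2)\le\frac12Hf+c$ for all $f$ and $\rho$. With Jensen's inequality for the initial term, this implies
\begin{equation}\label{eq:crude}
\Lambda_\xi\le2\Lambda^\mf_{\xi/2}+2cT .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
\textit{Step 1: exponential tightness}. For $f\in D$ and $\lambda>0$, the number $c_\lambda=\sup_{\rho,\pm}\vn{H^\rho(\pm\lambda f)}$ is finite by Condition \ref{cond:mf} (a). Doob's inequality for the exponential martingales of $\pm\lambda\sum_if(x_i)$ gives
\[
\PR^{(n)}\Big[\sup_{s\le t\le s+\delta}|\ip f{L_n(t)-L_n(s)}|>\varepsilon\Big]\le2e^{-n(\lambda\varepsilon-\delta c_\lambda)} .
\]
Let $w_\delta(\gamma)=\sup_{|t-s|\le\delta}d(\gamma(t),\gamma(s))$. As $\lambda$ is arbitrary, a union bound over finitely many $e_j$ and time intervals yields
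\begin{equation}\label{eq:modulus}
\lim_{\delta\downarrow0}\limsup_n\frac1n\log\PR^{(n)}[w_\delta(L_n)>\varepsilon]=-\infty,\qquad\varepsilon>0 .
\end{equation}
Since $\cP(E)$ is compact, this implies exponential tightness, see \cite[Chapter 4]{FK06}. By \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ98}, it remains to show for each $\nu$ that the upper and lower limits of $\frac1n\log\PR^{(n)}[L_n\in U]$ tend to $-J^\mf(\nu)$ as the neighbourhood $U$ shrinks to $\nu$.

If $\nu$ has a jump, then all nearby paths have a jump of at least half that size, and the claim follows from \eqref{eq:modulus}. So let $\nu$ be continuous. Then the sets $U_\delta=\{\gamma:\sup_td(\gamma(t),\nu(t))<\delta\}$ form a base of neighbourhoods of $\nu$.

\smallskip

\textit{Step 2: the upper bound}. Suppose that $n_j\to\infty$, $\delta_j\to0$ and
\[
a_j:=-n_j^{-1}\log\PR^{(n_j)}[L_{n_j}\in U_{\delta_j}]\to a<\infty .
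\]
We must show that $J^\mf(\nu)\le a$. Let $\bE_j$ denote expectation given $L_{n_j}\in U_{\delta_j}$, and put $\nu_j(t)=\bE_j[L_{n_j}(t)]$. By convexity of $d$, we have $d(\nu_j(t),\nu(t))\le\delta_j$. By \eqref{eq:meanonen} and Jensen's inequality,
\begin{equation}\label{eq:aj}
\bE_j[\Lambda_\xi^\mf(L_{n_j})]\le a_j\qquad\text{for all }\xi .
\end{equation}
As $\Lambda_\xi$ is affine, \eqref{eq:crude} gives $J(\nu_j)\le2a_j+2cT$. By Theorem \ref{thm:main}, the entropies $H(\nu_j(t)\,|\,\mu(t))\le I(\nu_j)$ are bounded. For each $t$ the densities of $\nu_j(t)$ are therefore uniformly integrable. It follows that $\nu(t)\ll\mu(t)$, and that $\ip h{\nu_j(t)}\to\ip h{\nu(t)}$ for every bounded Borel function $h$.

Fix $\xi$, and let $\Lambda_\xi^\nu$ be the affine functional $\Lambda_\xi$ for the frozen pre-generator $\{A_t^{\nu(t)}\}_t$. By dominated convergence, $\Lambda^\nu_\xi(\nu_j)\to\Lambda^\nu_\xi(\nu)=\Lambda^\mf_\xi(\nu)$. Condition \ref{cond:mf} (b), applied to the functions $e^{f_i}$, gives
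\[
\left|\bE_j[\Lambda^\mf_\xi(L_{n_j})]-\Lambda_\xi^\nu(\nu_j)\right|\le C_\xi\int_0^T\ip{\omega_t(\cdot,\nu(t),\delta_j)^{1/2}}{\nu_j(t)}\,\dd t .
\]
This tends to $0$ by Condition \ref{cond:mf} (c) and uniform integrability. By \eqref{eq:aj}, $\Lambda^\mf_\xi(\nu)\le a$. As $\xi$ was arbitrary, $J^\mf(\nu)\le a$.

\smallskip

\textit{Step 3: the lower bound}. Let $J^\mf(\nu)<\infty$. By \eqref{eq:crude}, $I(\nu)=J(\nu)<\infty$, so $\nu(t)\ll\mu(t)$ for all $t$. Fix $p>1$. We estimate the action of $t\mapsto\nu(t)^{\otimes n}$ for $A^{(n)}$.

Let $F\in D^{\otimes n}$. The functions obtained from $F$ by fixing all variables but one lie in a finite-dimensional subspace of $D$. By the product rule and Lemma \ref{lem:young} (a) for the frozen pre-generator, $\ip F{\nu(\cdot)^{\otimes n}}$ is absolutely continuous and, almost everywhere,
\[
\frac{\dd}{\dd t}\ip F{\nu(t)^{\otimes n}}\le\sum_{i=1}^np\,\ip{[H_t^{\nu(t)}]_i(F/p)}{\nu(t)^{\otimes n}}+np\,\cL^\mf_\nu(t).
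\]
For all $\pi$ we have $A^{\nu(t)}\preceq K^2A^\pi$ and $\Gamma\le K\Gamma^\pi$. Lemma \ref{lem:compare} therefore gives a constant $C_p$, independent of $F$ and $n$, with
\[
p\,[H_t^{\nu(t)}]_i(F/p)(x)\le[H_t^{\pi_x}]_iF(x)+C_p\,\omega_t\big(x_i,\nu(t),d(\pi_x,\nu(t))\big).
\]
Thus the Lagrangian of $A^{(n)}$ along $\nu^{\otimes n}$ is at most $n(p\cL^\mf_\nu(t)+C_p\varepsilon_n(t))$, where
\[
\varepsilon_n(t)=\int\omega_t\big(x_1,\nu(t),d(\pi_x,\nu(t))\big)\,\nu(t)^{\otimes n}(\dd x).
\]
By the strong law of large numbers and Condition \ref{cond:mf} (c), $\varepsilon_n(t)\to0$ boundedly. Proposition \ref{prop:nunique} now provides measures $\bQ^{(n)}$ with time marginals $\nu(t)^{\otimes n}$ and
\begin{equation}\label{eq:cost}
H(\bQ^{(n)}\,|\,\PR^{(n)})\le n\big(pJ^\mf(\nu)+o(1)\big).
\end{equation}
For every event $W$ we have the entropy inequality
\begin{equation}\label{eq:event}
-\bQ^{(n)}[W]\log\PR^{(n)}[W]\le H(\bQ^{(n)}\,|\,\PR^{(n)})+\log2 .
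\end{equation}
With \eqref{eq:modulus} and \eqref{eq:cost}, it gives $\lim_{\delta\downarrow0}\limsup_n\bQ^{(n)}[w_\delta(L_n)>\varepsilon]=0$. Because the marginals are product measures, $L_n(t)\to\nu(t)$ in $\bQ^{(n)}$-probability for each $t$. Together these facts imply $\bQ^{(n)}[L_n\in U_\delta]\to1$ for every $\delta>0$. A second application of \eqref{eq:event} yields
\[
\liminf_n\frac1n\log\PR^{(n)}[L_n\in U_\delta]\ge-pJ^\mf(\nu).
\]
Finally, let $p\downarrow1$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $E_0$ be a locally compact separable metric space and let $D_0$ be a dense subalgebra of $C_0(E_0)$. For a process with paths in $D_{E_0}[0,T]$, we take the one-point compactification $E=E_0\cup\{\Delta\}$ and $D=D_0\oplus\bR1$. We make $\Delta$ absorbing and put $Af(\Delta)=0$. The forward equation on $E$ is then the forward equation for sub-probability measures on $E_0$. Trajectories of finite rate satisfy $\nu(t)\ll\mu(t)$, so they take values in $\cP(E_0)$. By \cite[Lemma 4.1.5]{DZ98}, both LDPs therefore hold on $D_{\cP(E_0)}[0,T]$.

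\subsection{Feller processes}

\begin{corollary}\label{cor:feller}
If the generator of a conservative Feller process on $E_0$ has a core $D_0$ that is an algebra, then $I=J$ for every initial law.
\end{corollary}

\begin{proof}
Condition \ref{cond:process} is immediate. The martingale problem for a core of a Feller generator has at most one solution for each initial law \cite[Theorem 4.4.1]{EK86}.
\end{proof}

Under the hypotheses of \cite{Kr18}, the core is separable and $H$ is continuous \cite[Lemma 2.4]{Kr18}. Thus Corollary \ref{cor:feller}, Proposition \ref{prop:pointwise} and Remark \ref{rem:horizon} contain the main result \cite[Theorem 2.8]{Kr18} of that paper. Of its conditions on the core, only stability under products remains.

The Feller property alone is not enough. In the first example below, uniqueness fails for the chosen algebra. In the second, there is no Lagrangian of any kind.

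\begin{example}
Let $E=[0,1]$, let $D$ be the polynomials and let $Af(x)=2\sqrt x(1-x)f'(x)$. The flow $X(t)=\tanh^2(t+\operatorname{artanh}\sqrt{X(0)})$ is a Feller process that satisfies Condition \ref{cond:process}. If $\mu(0)=\delta_0$, then the constant trajectory $\nu(t)=\delta_0$ has $J(\nu)=0$ and $I(\nu)=\infty$.
\end{example}

\begin{example}
Let $c$ be the Cantor function and $E=[0,1]\times\{0,1\}$. The first coordinate moves to the right at unit speed and stops at $1$. While it moves from $y$ to $y'$, the second coordinate jumps from $0$ to the absorbing state $1$ with probability $1-e^{c(y)-c(y')}$. This is a Feller process. Start it at $(0,0)$ and let $\nu(s)=\delta_{(s,0)}$. By \eqref{eq:I}, the rate of $\nu$ on $[0,t]$ is $c(t)$ for $t\le1$. This is not absolutely continuous in $t$, so it is not of the form \eqref{eq:intro}.
\end{example}

\subsection{Jump diffusions on \texorpdfstring{$\bR^d$}{Rd}}

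For $f\in D_0=C_c^\infty(\bR^d)$ let
\begin{multline}\label{eq:levy}
A_tf(x)=\frac12\sum_{i,j}a^{ij}_t(x)\partial_i\partial_jf(x)+b_t(x)\cdot\nabla f(x)\\
+\int\big(f(x+y)-f(x)-1_{\{|y|\le1\}}\,y\cdot\nabla f(x)\big)k_t(x,\dd y).
\end{multline}
Here $a=\sigma\sigma^{\mathsf T}$, and $\sigma$, $b$ and the kernel $k$ are Borel. We assume that $a$, $b$ and $\int(1\wedge|y|^2)k_t(x,\dd y)$ are bounded on compact subsets of $[0,T]\times\bR^d$. We also assume that each $Af$ is bounded, which is automatic if $\sup_{t,x}k_t(x,\{|y|>1\})<\infty$.

\begin{theorem}\label{thm:levy}
Suppose that the martingale problem for \eqref{eq:levy}, on c\`adl\`ag paths in $\bR^d$, has exactly one solution for each initial time and initial law, and that the solutions $\PR_{s,x}$ are Borel in $(s,x)$. Then $I=J$ for every initial law.
\end{theorem}

\begin{proof}
The solutions are Markov \cite[Theorem 4.4.2]{EK86}, so Condition \ref{cond:process} holds. We verify Theorem \ref{thm:main} (c) on the compactification by localisation. Let $\bQ$ be a solution on $D_E[0,T]$ with initial law $\mu(0)$. Let $\tau_m$ be the minimum of $T$ and the first time at which $X(t)$ or $X(t-)$ lies outside the open ball $B_m$ of radius $m$.

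Take $\chi\in C_c^\infty(\bR^d)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $f_j=\chi(\cdot/j)$. Then $Af_j\to0$ boundedly on $[0,T]\times B_m$. Optional stopping gives $\bE_\bQ[f_j(X(\tau_m))]\to1$, so $X(\tau_m)\ne\Delta$ almost surely. Following $\bQ$ up to $\tau_m$ and $\PR_{\tau_m,X(\tau_m)}$ afterwards thus gives a solution with c\`adl\`ag paths in $\bR^d$, which must be $\PR$. So the process stopped at $\tau_m$ has the same law under $\bQ$ and $\PR$. Since $\PR[\tau_m=T]\to1$, we find $\bQ=\PR$.
\end{proof}

For $k=0$, this gives the representation of \cite{DG87} for independent diffusions without continuity or non-degeneracy of $a$. It also dispenses with the core and the time-homogeneity required in \cite[Section 5.1]{Kr18}.

We now let the drift and the jump intensity depend on the empirical distribution. For $\rho\in\cP(\bR^d)$ put
\begin{multline*}
A^\rho_tf(x)=A_tf(x)+\sigma_t(x)\theta_t(x,\rho)\cdot\nabla f(x)\\
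+\int\big(f(x+y)-f(x)\big)\big(r_t(x,y,\rho)-1\big)k_t(x,\dd y),
\end{multline*}
where $\theta$ and $r$ are Borel.

\begin{corollary}
In the setting of Theorem \ref{thm:levy}, suppose that $K^{-1}\le r\le K$. Suppose also that for each $(t,x)$ the map
\[
\cP(\bR^d)\ni\rho\mapsto Z_{t,x}(\rho)=\big(\theta_t(x,\rho),\,r_t(x,\cdot,\rho)-1\big)\in\bR^d\times L^2(k_t(x,\cdot))
\]
is continuous, with $|Z_{t,x}(\rho)|^2\le K$. Then Condition \ref{cond:mf} holds, so Theorem \ref{thm:mf} applies.
\end{corollary}

\begin{proof}
Extend $Z$ to $\cP(E)$ by conditioning $\rho$ on $\bR^d$, with $Z(\delta_\Delta)=0$. The extension is continuous except possibly at $\delta_\Delta$. We have
\[
\Gamma f(x)=|\sigma^{\mathsf T}\nabla f(x)|^2+\int(f(x+y)-f(x))^2k(x,\dd y).
\]
Part (a) follows from the Cauchy--Schwarz inequality, the bounds on $r$, and the fact that $\nabla f$ vanishes at a minimum. Fix a countable dense set $\Pi\subseteq\cP(E)$ containing $\delta_\Delta$. Parts (b) and (c) hold if $\omega_t(x,\rho,\delta)$ is the supremum of $|Z_{t,x}(\pi)-Z_{t,x}(\rho)|^2$ over $\pi\in\Pi$ with $d(\pi,\rho)<2\delta$, where $\sup\emptyset=0$.
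\end{proof}

This allows degenerate noise, infinite jump activity and discontinuous coefficients at the same time. It does not cover the unbounded interactions of \cite{DG87}, the singular ones of \cite{HHMT20}, the measure-dependent diffusion matrices of \cite{BDF12}, or the vanishing rates of \cite{DRW16}. Each of those works treats one particular type of process.

\subsection{Pure jump processes with unbounded rates}

Let $q$ be a kernel on $E_0$ whose total rate $\lambda(x)=q(x,E_0)$ is bounded on compact sets. Assume that $\sup_xq(x,C)<\infty$ for every compact set $C$. For $f\in D_0=C_c(E_0)$, the function $Af(x)=\int(f(y)-f(x))q(x,\dd y)$ is then bounded. Unbounded $\lambda$ is the case left open in \cite[Section 5.4]{Kr18}.

\begin{proposition}
If the jump process with kernel $q$ does not explode from any starting point, then $I=J$ for every initial law.
\end{proposition}

\begin{proof}
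Equation \eqref{eq:dynkin} follows by stopping at the $m$-th jump and letting $m\to\infty$. Let $\eta$ be a sub-probability solution of the forward equation that starts at $\mu(0)$. On each relatively compact open set, $\eta(t)=\mu(0)+\int_0^t(\eta(r)q-\lambda\eta(r))\dd r$ as measures, and the integrand is bounded in total variation. Variation of constants gives
\[
\eta(t)=e^{-t\lambda}\mu(0)+\int_0^te^{-(t-r)\lambda}\big(\eta(r)q\big)\,\dd r .
\]
By iteration, $\eta(t)\ge\PR[X(t)\in\cdot\,,\text{ at most }m\text{ jumps up to time }t]$ for every $m$. Hence $\eta(t)\ge\mu(t)$. Equality follows because $\mu(t)$ has mass one. Now apply Theorem \ref{thm:main}.
\end{proof}

For instance, the proposition applies to every non-explosive birth and death chain.

\section{Appendix: The forward equation and the martingale problem}\label{sec:appendix}

Superposition principles go back to Echeverr\'ia \cite{Ec82}; see \cite[Section 4.9]{EK86} and \cite{BK93,Ku98,Tr16,RXZ20}. We need one for measurable pre-generators. For completeness we prove it, by a variant of the resolvent construction of \cite{Ec82,EK86}.

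\begin{proposition}\label{prop:superposition}
Let $A$ be a pre-generator and let $\eta$ solve the forward equation. Then the martingale problem has a solution with marginals $\eta$.
\end{proposition}

\begin{proof}
Put $A_r=0$ and $\eta(r)=\eta(T)$ for $r>T$, and work on $D_E(\bR^+)$. Let $\mathcal C=\{f_1,f_2,\dots\}\subseteq D$ be dense in $C(E)$. Let $\mathcal M(\mathcal C)$ be the set of laws with marginals $\eta$ that solve the martingale problem for the functions in $\mathcal C$.

\smallskip

\textit{Step 1}. Fix $N$ and put $f=(f_1,\dots,f_N)$. Let $0=\tau_0<\tau_1<\dots$ be the arrival times of a Poisson process of rate $N$, and let $\gamma_j(\dd r,\dd x)=\mathrm{Prob}[\tau_j\in\dd r]\,\eta(r)(\dd x)$. Integration by parts in the forward equation gives $\ip g{\gamma_j}=\ip{g-N^{-1}Ag}{\gamma_{j+1}}$ for $g\in\hat D$. For smooth convex $\Phi$, \eqref{eq:convex} therefore yields
\[
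\ip{\Phi(f)}{\gamma_j}\le\ip{\Phi(f)-N^{-1}\nabla\Phi(f)\cdot Af}{\gamma_{j+1}}\le\ip{\Phi(f-N^{-1}Af)}{\gamma_{j+1}} .
\]
By Strassen's theorem \cite{St65}, two compactly supported laws on $\bR^N$ in convex order admit a martingale coupling. So there is a pair $(U,V)$ with $\bE[V\,|\,U]=U$, where $U$ has the law of $f$ under $\gamma_j$, and $V$ has the law of $f-N^{-1}Af$ under $\gamma_{j+1}$.

Define a transition as follows. From a point of law $\gamma_j$, compute $U$. Sample $V$ given $U$, and then sample from $\gamma_{j+1}$ conditioned on $f-N^{-1}Af=V$. This gives a Markov chain $(R_j,Y_j)$ with marginals $\gamma_j$ for which
\[
f(Y_j)-\frac1N\sum_{l=1}^jA_{R_l}f(Y_l)
\]
is a martingale.

\smallskip

\textit{Step 2}. Put $X^N(t)=Y_{\lfloor Nt\rfloor}$. Up to an error of order $1/N$, each $f_i(X^N)$ is a martingale plus the integral of a bounded process. So the laws of the $X^N$ are relatively compact \cite[Theorems 3.9.1 and 3.9.4]{EK86}. Any limit $\bQ$ has marginals $\eta$, because $\tau_{\lfloor Nt\rfloor}\to t$ in probability and $\eta$ is continuous.

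Let $a\in C_c(\bR^+\times E)$. Since $\bE[(R_l-l/N)^2]=l/N^2$,
\[
\frac1N\sum_{l=1}^{\lfloor Nt\rfloor}a(R_l,Y_l)-\int_0^ta(r,X^N(r))\,\dd r\to0\qquad\text{in }L^1 .
\]
Moreover $N^{-1}\sum_{l\ge1}\gamma_l=\eta(r)\dd r$. Replacing $Af_i$ by $a$ thus causes an $L^1$ error of at most $\int\ip{|Af_i-a|}{\eta(r)}\dd r$, both for the chains and under $\bQ$. This can be made arbitrarily small. The martingale property therefore passes to the limit, and $\bQ\in\mathcal M(\mathcal C)$.

\smallskip

\textit{Step 3}. The same compactness criterion and the same approximation show that $\mathcal M(\mathcal C)$ is compact. As $\mathcal M(\mathcal C)\cap\mathcal M(\mathcal C')=\mathcal M(\mathcal C\cup\mathcal C')$, these sets have the finite intersection property. Any law in their intersection is a solution for all of $D$.
\end{proof}

\begin{corollary}\label{cor:equivalence}
Under Condition \ref{cond:process}, statements (b) and (c) of Theorem \ref{thm:main} are equivalent.
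\end{corollary}

\begin{proof}
Proposition \ref{prop:superposition} shows that (c) implies (b). Assume (b), and let $\bQ$ solve the martingale problem with initial law $\mu(0)$. Its marginals are $\mu$. Fix $s$ and an event $W\in\sigma(X(r):r\le s)$. Put $\eta(t)=\mu(t)$ for $t\le s$, and
\[
\eta(t)=\bQ[W,\,X(t)\in\cdot\,]+\bQ[W^c,\,X(s)\in\cdot\,]\,S(s,t),\qquad t\ge s .
\]
This solves the forward equation, so $\eta(t)=\mu(s)S(s,t)$ for $t\geq s$. Therefore $\bQ[W,X(t)\in\cdot\,]=\bQ[W,X(s)\in\cdot\,]\,S(s,t)$. Thus $\bQ$ is Markov with transition function $S$, and $\bQ=\PR$.
\end{proof}

\end{document}
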